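# Stability window of a single vortex ring in anisotropic harmonically trapped three-dimensional Bose–Einstein condensates: a proof from the Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filament theory predicts that a stationary vortex ring in an axisymmetric harmonic trap is stable when $\lambda=\omega_z/\omega_r$ lies between 1 and 2. Numerical spectra indicate that the lower limit is independent of the chemical potential $\mu$, while the upper limit drifts with $\mu$. We treat the full 3D Gross–Pitaevskii equation (GPE) at large $\mu$, with no filament approximation. We construct the ring, prove that only its Kelvin modes can be unstable, and obtain their frequencies with error estimates. The lower limit is exactly $\lambda=1$. The upper limit is $2-b_2/\ln(2\mu)+o(1/\ln\mu)$, where $b_2$ is a pure number determined by two linear problems on the Thomas–Fermi ellipsoid. The same law holds for each higher Kelvin mode.

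## I. Introduction

A vortex ring (VR) in a trapped condensate can stand still, because its self-induced motion can balance the drift caused by the density gradient. Whether this equilibrium survives bending depends on the shape of the trap.

Using the filament law of Svidzinsky and Fetter [1], Horng, Gou and Lin [2] predicted stability for $1\le\lambda\le2$. Ticknor, Wang and Kevrekidis [3] tested this against Bogoliubov–de Gennes (BdG) spectra computed for azimuthal numbers $m\le5$. They observed a window $1\le\lambda\le\lambda_c(\mu)$, with $\lambda_c$ increasing towards 2. Similar behavior was later found for rings with a filled core [4]. The filament law is formal and accurate only to the leading logarithm. It gives no rate for $\lambda_c\to2$, and it cannot exclude instabilities involving the core, sound waves or the edge of the cloud.

On the rigorous side, rings in trapping potentials have been constructed by Lyapunov–Schmidt reduction [5]. Second variations give one-sided comparisons between Ginzburg–Landau vortices and their limiting filaments [6]. Solutions following filament motion were recently constructed without a trap, on finite time intervals and including the first nonlocal correction [7]. To our knowledge, none of these works determines the BdG stability of the trapped ring.

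Here we prove the stability window for the GPE and locate both of its ends beyond filament accuracy. Section II states the result. Section III constructs the ring, following the general scheme of [5]. Section IV derives the spectrum and the thresholds, and Sec. V lists what remains open.

## II. Theoretical Analysis

In oscillator units the GPE is $iu_t=-\frac12\Delta u+\frac12(r^2+\lambda^2z^2)u+|u|^2u-\mu u$. We measure lengths in units of $\sqrt{2\mu}$ and $u$ in units of $\sqrt\mu$, and set
$$\epsilon=\frac1{2\mu},\qquad \Lambda=\ln(2\mu),\qquad a=1-r^2-\lambda^2z^2 .$$
Then
$$\frac{2i}{\epsilon}u_t=-\Delta u-\epsilon^{-2}(a-|u|^2)u. \tag{1}$$
Filament theory [2] places the ring at $\xi_*=(R_*,0)$ in the $(r,z)$ half-plane, with $R_*=1/\sqrt3$. It predicts $\omega_m^2\approx(3\Lambda/4\mu)^2(m^2-3)(m^2-\lambda^2)$.

To define the correction, set $\lambda=m$ and let $\vartheta$ be the polar angle about $\xi_*$. In the half-ellipse $a>0$, away from $\xi_*$, solve
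$$\nabla\cdot(ra\nabla\Theta_*)=0,\qquad \nabla\cdot(ra\nabla\Psi)=m^2a\Psi/r. \tag{2}$$
The phase $\Theta_*$ winds once around $\xi_*$. We require $\Theta_*-\vartheta$ and $\psi=\Psi-\partial_z\Theta_*$ to be $H^1$ near $\xi_*$, and the energies associated with (2) to be finite elsewhere.

The Lax–Milgram theorem gives $\nabla\Theta_*$ and $\Psi$. They are unique because points and the edge $a=0$ have zero weighted capacity. Both $\nabla(ra)$ and $\partial_z^2\ln a+m^2/r^2$ vanish at $\xi_*$. The two differences therefore solve elliptic equations with bounded sources and are $C^1$ there. Put
$$\gamma=\partial_z(\Theta_*-\vartheta)(\xi_*),\qquad b_m=\frac{\partial_r\psi(\xi_*)-\sqrt3\,m^2\gamma}{3m}. \tag{3}$$

**Theorem.** Fix a compact interval $I\subset(0,\infty)$ and an integer $M>\max I+2$. For all sufficiently large $\mu$ and all $\lambda\in I$, Eq. (1) has a stationary axisymmetric solution carrying a singly quantized VR of radius $R_*+O(1/\Lambda)$ in the plane $z=0$. Uniformly in $\lambda$, it has the following properties.

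(a) For each $0\le m\le M$ there is a pair of BdG frequencies $\pm\omega_m$, with $\omega_m^2$ real and
$$\omega_m^2=\Big(\frac{3\Lambda}{4\mu}\Big)^2\big[m^2-3+O(1/\Lambda)\big]K_m,\qquad K_m=m^2-\lambda^2+O(1/\Lambda). \tag{4}$$
All other BdG frequencies, for all azimuthal numbers, are real.

(b) $K_1=(1-\lambda^2)(1+o(1))$.

(c) If $2\le m\le M$ and $\lambda-m=O(1/\Lambda)$, then $K_m=m^2-\lambda^2-2mb_m/\Lambda+o(1/\Lambda)$.

Thus the $m=0$ mode is always stable, and the $m=1$ mode is unstable exactly when $\lambda<1$. A mode $m\ge2$ is unstable exactly when $K_m<0$, which sets in at $\lambda=m-b_m/\Lambda+o(1/\Lambda)$. In particular, for any $\varsigma>0$, all large $\mu$ and $\lambda\in I$, the ring is
$$\begin{aligned}&\text{spectrally stable if}&&1\le\lambda\le 2-\frac{b_2+\varsigma}{\ln2\mu},\\ &\text{unstable if}&&\lambda<1\quad\text{or}\quad\lambda\ge2-\frac{b_2-\varsigma}{\ln 2\mu}.\end{aligned} \tag{5}$$

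## III. Analytical setup

Below, $C,c,\beta$ are positive constants independent of $\epsilon$ and $\lambda$, and may change between lines. All fields are axisymmetric, $dx=dr\,dz$, and $\langle y,y'\rangle=\operatorname{Re}(\bar yy')$.

Let $\eta>0$ be the ground state of (1), and set
$$\rho=\eta^2,\qquad\sigma=r\rho,\qquad U=\ln\sigma,\qquad\mathcal D=\sigma^{-1}\nabla\cdot\sigma\nabla .$$
A single integral means $\int g=\iint g\,\sigma\,dx$. The corresponding $L^2$ norm is $\|\cdot\|$, and $\|g\|_H^2=\|\nabla g\|^2+\|g\|^2$.

With the substitution $u=\eta v$ of [8], stationary states solve
$$S(v):=-\mathcal Dv-\epsilon^{-2}\rho(1-|v|^2)v=0 .$$
The linearization of $S$ at $v$ has the quadratic form
$$Q^v(y)=\int\big[|\nabla y|^2-\epsilon^{-2}\rho(1-|v|^2)|y|^2+2\epsilon^{-2}\rho\langle v,y\rangle^2\big].$$
We call $y$ symmetric or antisymmetric if $y(r,-z)=\pm\overline{y(r,z)}$, respectively.

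### A. The ground state

Put $\kappa=\epsilon^{1/10}$. We use the standard estimates
$$\eta\le1,\qquad \eta\le Ce^{-c|x|^2/\epsilon}\ \ (|x|\ge C),\qquad \int_{\mathbb R^3}|\nabla\eta|^2d^3x\le C\Lambda, \tag{6}$$
$$|\nabla^k(\rho-a)|\le C_k\epsilon^2\kappa^{-k-2}\quad\text{on }\{a\ge\kappa/2\}. \tag{7}$$
The arguments are those of the planar case (cf. [9]). Equation (6) follows from the maximum principle and the trial state $\min(a_+^{1/2},\epsilon^{-1/3}a_+)$. For (7), sub- and supersolutions give $\eta/\sqrt a\to1$. The difference $g=\eta-\sqrt a$ solves $-\epsilon^2\Delta g+\eta(\eta+\sqrt a)g=\epsilon^2\Delta\sqrt a$. Exponential barriers on balls of radius $c\kappa$ then bound $g$ and its derivatives.

Moreover, $\eta$ is log-concave, by the method of [10]. It is the long-time limit of $\partial_t\eta=\epsilon^2\Delta\eta+a\eta-\eta^3$ from Gaussian data. Each Trotter factor of this flow preserves log-concavity: the heat flow, multiplication by $e^{ta}$, and the map $\eta\mapsto\eta(1+2t\eta^2)^{-1/2}$, which is increasing and concave in logarithmic variables.

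The Poincaré constant of a log-concave measure is bounded by a universal multiple of its variance [11]. Hence $\|g-\operatorname{mean}g\|\le C\|\nabla g\|$.

**Lemma 1.** For real $g$,
$$\int\rho g^4\le C\|g\|_H^4,\qquad \int_{|a|\le2\kappa}g^2\le C\kappa^{1/2}\|g\|_H^2,\qquad \int_{a\le-2\kappa}g^2\le C\epsilon^2\kappa^{-3}\|g\|_H^2 .$$
Consequently $\|g\|^2\le C\epsilon^\beta(\|\nabla g\|^2+\epsilon^{-2}\|\eta g\|^2)$.

*Proof.* The equation for $\eta$ gives
$$\int_{\mathbb R^3}\rho|\nabla g|^2d^3x=\int_{\mathbb R^3}\big[|\nabla(\eta g)|^2+\epsilon^{-2}(\rho-a)\rho g^2\big]d^3x .$$
Applying this to $g$ times a cutoff supported in $a\le-\kappa$ proves the third bound. With a fixed cutoff and Sobolev's inequality, it also proves the first bound outside a fixed ball $B$.

For $t\le1/2$, the sets $B_t=B\cap\{\rho>t\}$ are convex and contain a fixed ball. Their Sobolev constants are therefore uniform, and
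$$\int_B\rho^2g^4d^3x\le8\int_0^{1/2}t\,\|g\|_{L^4(B_t)}^4dt\le C\|g\|_H^2\int_0^{1/2}\|g\|^2_{H^1(B_t)}dt\le C\|g\|_H^4 .$$
The second bound follows by Hölder's inequality. For the last statement, use $\rho\ge\kappa$ on $a\ge2\kappa$ and absorb the small terms. ∎

### B. An approximate ring

Let $\xi=(R,0)$ with $R\in[0.5,0.65]$, and let $(s,\vartheta)$ be polar coordinates about $\xi$. Put $d=\min\{\max\{s,\epsilon\},1\}$. Fix a small $s_0$ and a radial cutoff $\chi$, equal to 1 for $s\le s_0$ and to 0 for $s\ge2s_0$.

We first solve $\mathcal D\Theta=0$ for a phase that is odd in $z$ and winds once around $\xi$. Take an odd reference angle $\Theta^0$ that equals $\vartheta$ near $\xi$ and vanishes outside a compact subset of the ellipsoid. Since $|\mathcal D\Theta^0|\le C/s$, the Poincaré inequality gives a finite-energy odd correction. Local $W^{2,p}$ estimates with $p<2$ and rescaled Schauder estimates give, for any fixed $\alpha<1$,
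$$|\nabla^k(\Theta-\vartheta)|\le Cs^{\alpha-k}\qquad(s\le2s_0,\ k\le3). \tag{8}$$

Log-concavity and Bochner's formula in $\mathbb R^3$ give $\mathcal D|\nabla\Theta|\ge0$ off the ring. For large $C$, the function $(|\nabla\Theta|-C)_+$ on $s\ge s_0$, extended by zero, is a square-integrable subsolution. Caccioppoli's inequality with expanding cutoffs forces it to vanish. So $|\nabla\Theta|\le C$ for $s\ge s_0$, including the edge and exterior of the cloud.

Let $W=f(t)e^{i\vartheta}$ be the planar degree-one vortex. Its profile solves $f''+f'/t-f/t^2+(1-f^2)f=0$ and has a differentiable expansion $f=1-\frac1{2t^2}+O(t^{-4})$. Also $\iint(1-f^2)^2=2\pi$ [12]. Let $\chi_\kappa$ be a cutoff equal to 1 for $a\ge2\kappa$ and to 0 for $a\le\kappa$. Define
$$V=Ae^{i\Theta},\qquad A=f(t),\qquad t^{-2}=\epsilon^2\chi_\kappa|\nabla\Theta|^2/\rho .$$
This amplitude contains both the vortex core and the Bernoulli depletion far from it. With $\Gamma=|\nabla\Theta|^2-\epsilon^{-2}\rho(1-A^2)$,
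$$S(V)=e^{i\Theta}(-\mathcal DA+\Gamma A-2i\nabla A\cdot\nabla\Theta).$$

Near $\xi$, (8) gives $\epsilon t=\eta(\xi)s(1+O(s^\alpha))$, with the corresponding bounds on two derivatives. The equation for $f$ cancels the leading terms and leaves $O(\epsilon^{-2}s^\alpha(|f''|+f'/t))$. Away from $\xi$, the $k$th derivatives of $t^{-2}$ are $O(\epsilon^2\kappa^{-1-k})$. Hence
$$S(V)=(1-\chi_\kappa)|\nabla\Theta|^2V+O(\epsilon^2s^{\alpha-1}d^{-3}+\epsilon^{3/2}), \tag{9}$$
$$\Gamma=(1-\chi_\kappa)|\nabla\Theta|^2+O(\epsilon^2d^{-4}+\epsilon^{3/2})\qquad(s\ge\epsilon). \tag{10}$$

### C. Coercivity

Write $y=e^{i\Theta}(p+iq)$. In the spirit of [13], we use the norm
$$[y]^2=\int_{s<2\epsilon}\big(|\nabla y|^2+\epsilon^{-2}|y|^2\big)+\int_{s>\epsilon}\big(|\nabla p|^2+|\nabla q|^2+\epsilon^{-2}\rho p^2\big).$$
For a constant $\delta\in(0,1/10]$ fixed below, put $|y|_4^4=\int\rho\,d^{-4\delta}|y|^4$. Extend $p$ and $q$ from $s>\epsilon$ into the core by reflection. The following bounds hold.

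1. By Lemma 1, $\|\eta p\|\le C\epsilon[y]$ and $\|p\|\le C\epsilon^\beta[y]$.
2. By radial integration, the mean of $|y|^2$ on a circle of radius $s\in[\epsilon,s_0]$ is at most $C(1+\ln(s/\epsilon))[y]^2$.
3. The mean $\bar q$ of the extended $q$ obeys $|\bar q|\le C\Lambda^{1/2}[y]$. For $\tilde y=y-i\bar qV$, the Poincaré inequality, Lemma 1 and the planar embedding $H^1\subset L^8$ give $\|\tilde y\|+|\tilde y|_4+\|\nabla\tilde y\|_{s\ge s_0}\le C[y]$.
4. If $y$ is symmetric, then $q$ is odd in $z$. Thus $\bar q=0$, and the Poincaré inequality on circles gives $\|y/d\|+\|\nabla y\|\le C[y]$.

Let $W_\epsilon=W(\eta(\xi)(x-\xi)/\epsilon)$. The position and phase of the core are measured by
$$J(y)=\epsilon^{-2}\iint_{s<\epsilon}y\,\frac{W_\epsilon}{V}\,dx\in\mathbb C,\qquad J_0(y)=\epsilon^{-2}\iint_{s<\epsilon}\langle iV,y\rangle\,dx .$$
Note that $J(V)=0$, and that $W_\epsilon/V\to1$ uniformly on $s<\epsilon$.

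**Lemma 2.** If $J(y)=J_0(y)=0$, then $Q^V(y)\ge c[y]^2$.

*Proof.* On $s>K\epsilon$ the integrand of $Q^V$ is
$$|\nabla p|^2+|\nabla q|^2+2\nabla\Theta\cdot(p\nabla q-q\nabla p)+\Gamma|y|^2+2\epsilon^{-2}\rho A^2p^2 .$$
Since $\mathcal D\Theta=0$, integration by parts turns the third term into $4p\nabla\Theta\cdot\nabla q$. The boundary term is $o(1)[y]^2$ by (8). Bounds 1–3, Lemma 1 and (10) now give
$$Q^V(y)=Q^V_{s<K\epsilon}(y)+\int_{s>K\epsilon}\big(|\nabla p|^2+|\nabla q|^2+2\epsilon^{-2}\rho A^2p^2\big)+O\big(K^{-1}+o(1)\big)[y]^2 .$$

Suppose that, along a sequence $\epsilon\to0$, there are admissible $y$ with $[y]=1$ and $\limsup Q^V(y)\le0$. Rescale about $\xi$ by $\epsilon/\eta(\xi)$ and take a weak $H^1_{\rm loc}$ limit $y_\infty$. It is nonzero, since otherwise the last display would give $\liminf Q^V(y)>0$. By lower semicontinuity, the planar form $Q^W$ of $y_\infty$ on discs has nonpositive upper limit as their radius grows.

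Split $y_\infty=ie^{i\vartheta}q_0+y'$, where $q_0$ is the angular mean of its $q$ component. The two parts are $Q^W$-orthogonal on discs. The first contributes $\iint f^2|\nabla(q_0/f)|^2$, plus a boundary term that tends to zero. The Poincaré inequality on circles shows that
$$\iint\big[|\nabla y'|^2+(1-f^2)|y'|^2+\langle W,y'\rangle^2\big]<\infty .$$
Del Pino, Felmer and Kowalczyk [14] proved that $Q^W\ge0$ on this class, with equality only on the real span of $\partial_1W$ and $\partial_2W$. So $y_\infty$ is a real combination of $iW,\partial_1W,\partial_2W$. The conditions $J=J_0=0$ force $y_\infty=0$, a contradiction. ∎

### D. The exact ring

We seek $v=V+w$ with $w$ symmetric and $J(w)=0$. The condition $J_0(w)=0$ is then automatic. We first require $\int\langle S(v),y\rangle=0$ for all $y$ in the same class.

Multiplication by $d^\delta$ preserves this class. With $h=d^\delta w$, Lemma 2 and bound 4 give
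$$Q^V(w,d^{2\delta}w)=Q^V(h)-\int|\nabla d^\delta|^2|w|^2\ge(c-C\delta^2)[h]^2 .$$
Fix $\delta$ so small that this is coercive, and take $\alpha=1-\delta/2$. For symmetric $y$, Eq. (9), Lemma 1 and bounds 1 and 4 give
$$\Big|\int\langle S(V),d^\delta y\rangle\Big|\le C(\epsilon^{\alpha+\delta}+\epsilon^{3/2}+\epsilon\kappa^{1/2})[y]\le C\epsilon^{1+\delta/2}[y].$$
The nonlinear remainder is $\mathcal N(w)=\epsilon^{-2}\rho(|w|^2V+2\langle V,w\rangle w+|w|^2w)$. By Hölder's inequality and bounds 1, 3 and 4,
$$\Big|\int\langle\mathcal N(w),d^\delta y\rangle\Big|\le C(\epsilon^{-1}[h]^2+\epsilon^{-2}[h]^3)[y],$$
with the analogous Lipschitz estimate. The contraction principle gives a locally unique $w$, continuous in $R$, with
$$[d^\delta w]\le C\epsilon^{1+\delta/2}. \tag{11}$$

In particular,
$$\|w\|_H+\epsilon^{-1}\|\eta(|v|^2-A^2)\|\le C\epsilon^{1-\delta/2}, \tag{12}$$
and on $s\ge s_0$ the exponent improves to $1+\delta/2$. The same Hölder estimates give $|Q^v(y)-Q^V(y)|\le C\epsilon^{\delta/2}\Lambda[y]^2$ for all $y$. So Lemma 2 also holds for $Q^v$.

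Let $g$ be uniformly Lipschitz and supported in $s\le2s_0$. Direct evaluation for $V$, followed by (12), gives
$$\iint g\,\langle\partial_jv,\partial_kv\rangle\,dx=\pi g(\xi)\delta_{jk}\Lambda+O(1), \tag{13}$$
$$\epsilon^{-2}\iint g\rho(1-|v|^2)^2dx=2\pi g(\xi)+o(1), \tag{14}$$
$$\iint g\,\langle i\partial_rv,\partial_zv\rangle\,dx=\pi g(\xi)+O(\epsilon^{1/2}). \tag{15}$$

It remains to choose $R$. By construction, $\int\langle S(v),y\rangle=\Upsilon\operatorname{Re}J(y)$ for all $y$, with a real multiplier $\Upsilon$. Taking $y=\chi\partial_rv$ and integrating by parts,
$$\Upsilon J(\chi\partial_rv)=\iint\Big[\sigma\nabla\chi\cdot\langle\nabla v,\partial_rv\rangle-\tfrac12|\nabla v|^2\partial_r(\chi\sigma)-\frac{(1-|v|^2)^2}{4\epsilon^2}\partial_r(\chi\sigma\rho)\Big]dx. \tag{16}$$
The right side equals $-\pi(1-3R^2)\Lambda+O(1)$, and $J(\chi\partial_rv)$ is positive and of order $1/\epsilon$. Hence $\Upsilon$ vanishes at some $R=R_*+O(1/\Lambda)$. We fix this $R$, so that $u=\eta v$ is an exact stationary state.

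The maximum principle gives $|v|\le1$. By (12) and elliptic regularity, the rescaled core converges to $W$ in $C^1_{\rm loc}$. Also $|v|-A\to0$ uniformly on compact subsets of the ellipsoid. In any such subset containing the ring, that singly quantized ring is therefore the entire zero set of $u$ for small $\epsilon$.

## IV. Results

### A. Spectra

Define
$$Q_m(y)=Q^v(y)+m^2\|y/r\|^2,\qquad \Omega(y,y')=\int\langle iy,y'\rangle .$$
For perturbations $\eta y\,e^{i\omega t}$ times $\cos m\phi$ or $\sin m\phi$, the BdG problem is
$$Q_m(y,\cdot)=\nu\,\Omega(y,\cdot),\qquad \nu=2i\omega/\epsilon. \tag{17}$$
Here the real space of fields is complexified, with conjugation $\dagger$, and the forms are extended bilinearly. The trap makes the spectrum discrete. If $\operatorname{Re}\nu\ne0$, then
$$Q_m(y,y^\dagger)=0, \tag{18}$$
because this number is real while $\Omega(y,y^\dagger)$ is imaginary.

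*The fast modes.* Let $m\le M$ and $X=\{y:J(y)=0\}$. The phase mode $iv$ lies in $X$ and in the kernel of $Q_0$. Given $y\in X$, subtract a multiple of $iv$ to make $J_0$ vanish, and apply Lemma 2. Then subtract $i\bar qv$, and use bounds 1 and 3 with (11). The resulting representative obeys
$$\|y\|+|y|_4+\|\nabla y\|_{s\ge s_0}+\epsilon^{-1}\|\eta\langle v,y\rangle\|+\epsilon^{-\beta}\|p\|\le CQ_m(y)^{1/2}. \tag{19}$$
For $m\ge1$, the term $\|y/r\|$ controls the multiple that was subtracted. So (19) holds for $y$ itself, and $Q_m^{1/2}$ is a Hilbert norm on $X$.

*The translation modes.* Put $\tau_j=\chi\partial_jv$ for $j=r,z$. These fields span a complement of $X$. The first is symmetric and the second antisymmetric. Differentiating $S(v)=0$ gives
$$\begin{aligned}Q_m(\tau_j,y)=\int\Big[&\chi\big\langle\nabla\partial_jU\cdot\nabla v+m^2r^{-2}\partial_jv,\ y\big\rangle+\chi\,\epsilon^{-2}\partial_j\rho\,(1-|v|^2)\langle v,y\rangle\\&+\big\langle\partial_jv,\ 2\nabla\chi\cdot\nabla y+y\mathcal D\chi\big\rangle\Big].\end{aligned} \tag{20}$$
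On the support of $\chi$, the field $\nabla v$ is bounded in $L^{4/3}$, and $\epsilon^{-1}(1-|v|^2)$ is bounded in $L^2$. Also $\langle i\partial_jV,y\rangle=q\,\partial_jA-pA\,\partial_j\Theta$, and $\nabla A$ is $O(\epsilon^{1/2})$ in $L^{4/3}$. Thus (19) gives, for $y,y'\in X$,
$$\begin{gathered}|Q_m(\tau_j,y)|\le CQ_m(y)^{1/2},\qquad |\Omega(\tau_j,y)|\le C\epsilon^\beta Q_m(y)^{1/2},\\ |\Omega(y,y')|\le C\epsilon^\beta Q_m(y)^{1/2}Q_m(y')^{1/2}.\end{gathered} \tag{21}$$

For $m=0$ we work modulo $iv$, on the space where $\int\langle v,y\rangle=0$. Both forms descend to this space, and the nonzero eigenvalues are unchanged. The field $\tau_z$ meets the constraint by parity. For $\tau_r$ the defect is $O(\epsilon)$. We remove it by adding $O(\epsilon)\chi_1v$, where $\chi_1$ is an even bump away from the core. This addition lies in $X$ and has bounded $Q_0$, so it affects none of the estimates.

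Let $T_j=\tau_j+y_j$, where $y_j\in X$ makes $T_j$ orthogonal to $X$ for $Q_m$. By (21), $Q_m(y_j)\le C$. By parity, $Q_m(T_r,T_z)=0$.

Set $k_j=Q_m(T_j)$ and $\sigma_0=\sigma(\xi)$. Taking $y=\tau_j$ in (20), and writing $(1-|v|^2)\langle v,\partial_jv\rangle=-\frac14\partial_j(1-|v|^2)^2$, we obtain from (13) and (14)
$$k_j=\pi\sigma_0\Lambda\big(m^2/R^2+\partial_j^2U(\xi)\big)+O(1).$$
Up to $O(1/\Lambda)$, we have $R^{-2}=3$, $\partial_r^2U(\xi)=-9$ and $\partial_z^2U(\xi)=-3\lambda^2$. Therefore
$$k_r=3\pi\sigma_0\Lambda(m^2-3)+O(1),\qquad k_z=3\pi\sigma_0\Lambda(m^2-\lambda^2)+O(1). \tag{22}$$
Equations (15) and (21) give $\Omega(T_r,T_z)=\pi\sigma_0+O(\epsilon^\beta)$.

*Unstable eigenvalues are slow.* Write an eigenvector as $y=c_rT_r+c_zT_z+y'$ with $y'\in X$. If $\operatorname{Re}\nu\neq0$, then (18) gives $Q_m(y',y'^\dagger)\le C\Lambda|\mathbf c|^2$, so $\mathbf c=(c_r,c_z)\ne0$. Testing (17) with $T_r$ and $T_z$ gives $|\nu|(\pi\sigma_0-o(1))|\mathbf c|\le C\Lambda|\mathbf c|$. Hence $|\nu|\le C\Lambda$.

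*There is one slow pair.* On $X$, write $\Omega(y',\cdot)=Q_m(Ny',\cdot)$ and $\Omega(T_j,\cdot)=Q_m(g_j,\cdot)$. By (21), $N$ and $g_j$ have norms $O(\epsilon^\beta)$. For $|\nu|\le\Lambda^2$ we can eliminate $y'=\nu(1-\nu N)^{-1}\sum_jc_jg_j$. This leaves the $2\times2$ matrix
$$\mathcal M_{lj}=k_l\delta_{lj}-\nu\,\Omega(T_j,T_l)+\nu^2Q_m\big(g_l,(1-\nu N)^{-1}g_j\big).$$
The operator $N$ reverses parity. So the diagonal entries are even in $\nu$, and the off-diagonal entries are odd. It follows that
$$\det\mathcal M=k_rk_z+\nu^2G(\nu^2),\qquad G=\pi^2\sigma_0^2+O(\epsilon^\beta),$$
where $G$ is analytic and real on the real axis.

By Rouché's theorem, there is exactly one root $\nu^2$ in $|\nu^2|<\Lambda^4$. Being unique, it is real, and it equals $-k_rk_z/G$. Define $K_m=k_z/(3\pi\sigma_0\Lambda)$. Since $\omega^2=-\epsilon^2\nu^2/4$, this proves (4).

Finally, (22) shows that $Q_M$ is positive definite. For $m>M$ we have $Q_m\ge Q_M$, so (18) is impossible. This proves (a).

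### B. The lower threshold

Take $m=1$. The additive error in (22) does not decide stability near $\lambda=1$, so we use the rotation generator $D=r\partial_z-z\partial_r$. Apply an infinitesimal rotation to the stationary GPE and use $Da=2(1-\lambda^2)rz$. For $Y=Du/\eta$ this gives the exact identity
$$Q_1(Y,y)=2(1-\lambda^2)\,\epsilon^{-2}\int rz\,\langle v,y\rangle .$$
The field $Y$ is antisymmetric, and $J(Y)/J(\tau_z)=R+o(1)$. Taking $y=T_z$ yields
$$(R+o(1))\,k_z=2(1-\lambda^2)F,\qquad F=\epsilon^{-2}\int rz\,\langle v,T_z\rangle. \tag{23}$$

To evaluate $F$, fix a large ball $B$. By (6), its exterior contributes $o(1)$. Let $\zeta$ solve
$$\mathcal A\zeta=\epsilon^{-2}rz\,\mathbf 1_B,\qquad \mathcal A=-\mathcal D+r^{-2}+2\epsilon^{-2}\rho .$$
The function $\zeta_0=-\partial_r\ln\eta$ satisfies
$$\mathcal A\zeta_0=2\epsilon^{-2}r,\qquad (\mathcal A+2/\epsilon)(r/\epsilon-\zeta_0)=2\epsilon^{-3}\rho r\ge0 .$$
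The maximum principle gives $|\zeta|\le C\zeta_0\le Cr/\epsilon$, and shows that $|\zeta|$ is largest in $\bar B$. With (6),
$$\sup|\zeta|\le C/\epsilon,\qquad\|\zeta\|\le C\Lambda^{1/2}. \tag{24}$$
The barriers used for (7) also give $\zeta-rz/(2a)\to0$ in $C^2$ on $s\le2s_0$.

Applying the linearized operator to $\zeta v$, we find
$$F=Q_1(\zeta v,T_z)+2\int\big[\epsilon^{-2}\rho\zeta(1-|v|^2)\langle v,T_z\rangle+\langle\nabla\zeta\cdot\nabla v,T_z\rangle\big]+o(1).$$
The first term is $k_zJ(\zeta v)/J(\tau_z)=O(\epsilon\Lambda)$. In the integral, put $T_z=\tau_z+y_z$. By (13) and (14), the field $\tau_z$ contributes
$$2\pi\sigma_0\,\partial_z\zeta(\xi)\Lambda+O(1)=\tfrac32\pi\sigma_0R\Lambda\,(1+o(1)).$$

For $y_z$, split $\zeta=\chi\zeta+\zeta'$. The part $\chi\zeta$ contributes $O(1)$, as in (21). After integration by parts and use of $S(v)=0$, the part $\zeta'$ contributes
$$\int\zeta'\big[4\epsilon^{-2}\rho(1-|v|^2)\langle v,y_z\rangle-2\langle\nabla v,\nabla y_z\rangle\big].$$
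On $s\ge s_0$, each of $\nabla v$ and $\epsilon^{-1}\eta(1-|v|^2)$ is a bounded function plus a function of norm $O(\epsilon)$. By (19) and (24), this contribution is $O(\Lambda^{1/2})$.

Thus $F=\frac32\pi\sigma_0R\Lambda(1+o(1))$, and (23) proves (b).

### C. The upper thresholds

Let $m\ge2$ and $\lambda-m=O(1/\Lambda)$. Then $\xi\to\xi_*$, and $\nabla\Theta\to\nabla\Theta_*$ away from $\xi_*$, by local compactness and uniqueness.

We need one refinement of (13). Suppose that $g\to g_*$ uniformly, with $g_*(\xi_*)=0$. Then the $O(1)$ term converges to $\iint g_*\,\partial_j\Theta_*\partial_k\Theta_*\,dx$. To see this, subtract $g(\xi)\chi$ from $g$; the remaining integrand for $V$ is $O(1/s)$.

*The radius.* The first two terms of (16) have the finite part
$$\iint\nabla\cdot\Big[\chi\,ra\big(\partial_r\Theta_*\nabla\Theta_*-\tfrac12|\nabla\Theta_*|^2e_r\big)\Big]dx=2\pi\sigma_0\gamma+o(1).$$
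We evaluated this on a small circle, using $\nabla\Theta_*=e_\vartheta/s+\gamma e_z+o(1)$ and $\nabla(ra)(\xi_*)=0$. By (14), the last term of (16) contributes $\frac{\sqrt3}2\pi\sigma_0+o(1)$. Since $\Upsilon=0$ and $\sigma_0\to2/(3\sqrt3)$,
$$\Lambda(R-R_*)\to-\tfrac19\Big(2\gamma+\tfrac{\sqrt3}2\Big). \tag{25}$$

*The mode.* By (19) and Lemma 2, a subsequence of $e^{-i\Theta}y_z$ converges weakly to $i\varphi$, where $\varphi$ is real and has finite energy. The convergence holds in $L^4_{\rm loc}$, and in $H^1_{\rm loc}$ away from $\xi_*$.

Let $\varphi'$ be a real test function supported in the half-ellipse and away from $\xi_*$. Then $i\varphi'v\in X$, so
$$0=Q_m(i\varphi'v,T_z)=\int\big\langle i\big(m^2r^{-2}\varphi'v-v\mathcal D\varphi'-2\nabla\varphi'\cdot\nabla v\big),T_z\big\rangle .$$
In the limit, $\chi\partial_z\Theta_*+\varphi$ solves the second equation in (2). It therefore equals $\Psi$.

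*The stiffness.* We evaluate $k_z=Q_m(\tau_z,T_z)$ from (20). There are three contributions.

First, the logarithmic term is $\pi\sigma_0\Lambda\big(m^2/R^2-2\lambda^2/(1-R^2)\big)+o(1)$. The bracket equals $3(m^2-\lambda^2)-9\sqrt3\,m^2(R-R_*)+o(1/\Lambda)$. By (25), the contribution is
$$\pi\sigma_0\big[3\Lambda(m^2-\lambda^2)+2\sqrt3\,m^2\gamma+\tfrac32m^2\big]+o(1).$$

Second, consider the term containing $\partial_z\rho$. By (14), the field $\tau_z$ gives $\frac\pi2\sigma_0(\partial_z^2a/a)(\xi)+o(1)=-\frac32\pi\sigma_0m^2+o(1)$. The field $y_z$ gives $o(1)$, because $|\partial_z\rho|\le Cs$ and $\epsilon^{-1}s(1-|v|^2)\to0$ in $L^2$ on the support of $\chi$. This cancels the last constant in the first contribution.

Third, the remaining terms converge, by the refinement of (13) and the weak convergence of $y_z$. With $Z=\partial_z\Theta_*$, and $\mathcal D_*$ the operator with weight $ra$, their limit is
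$$\iint ra\,\Big[\chi\Psi\,(m^2r^{-2}-\mathcal D_*)Z+Z\big(2\nabla\chi\cdot\nabla\Psi+\Psi\mathcal D_*\chi\big)\Big]dx .$$
By (2), the integrand is the divergence of $ra\,[\chi(Z\nabla\Psi-\Psi\nabla Z)+Z\Psi\nabla\chi]$. Since $Z=\cos\vartheta/s+O(1)$ and $\partial_sZ=-\cos\vartheta/s^2+o(1/s)$, the integral equals
$$\lim_{s\to0}\oint ra\,(\psi\,\partial_sZ-Z\,\partial_s\psi)\,s\,d\vartheta=-2\pi\,(ra\,\partial_r\psi)(\xi_*).$$

Adding the three contributions,
$$\frac{k_z}{\pi\sigma_0}=3\Lambda(m^2-\lambda^2)+2\sqrt3\,m^2\gamma-2\partial_r\psi(\xi_*)+o(1).$$
With (3), this is statement (c), and the proof of the theorem is complete. ∎

Formula (3) admits an independent check. For $m=\lambda=1$, rotational symmetry gives $\Psi=\sqrt3\,D\Theta_*$. Then $\psi=\sqrt3\,\partial_\vartheta\Theta_*=\sqrt3\,[1+\gamma(r-R_*)]+o(s)$, so $b_1=0$. This agrees with the exact threshold of Sec. IV B.

## V. Conclusions & Future Challenges

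At large chemical potential, the stability window of the trapped VR has been derived from the 3D GPE. The filament frequencies of [2] are its leading term, and no other excitation can destabilize the ring. The $\mu$-independent threshold $\lambda=1$ observed in [3] is exact. The higher thresholds follow $\lambda=m-b_m/\ln(2\mu)+o(1/\ln\mu)$, with coefficients that do not depend on the detailed core profile.

Several questions remain open.

- We have not evaluated $b_2$ or proved its sign. The narrowing seen in [3] suggests $b_2>0$, which could be checked by solving the two scalar problems (2).
- We give no explicit lower bound on $\mu$, and we do not prove uniqueness of the ring.
- We have not shown that $K_2$ changes sign only once within the interval of width $o(1/\ln\mu)$ left by (5).
- Stability here is spectral. Filament theory predicts nonlinear resonances at special anisotropies [15], and it would be natural to look for them in the exact ring constructed here.
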